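# Whitney equisingularity is not determined by the fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two families of hypersurface germs with analytically isomorphic fibres, such that one is Whitney equisingular and the other is not topologically trivial. Hence no invariant of the fibres characterizes equisingularity in general. On the positive side, we attach to every module a polynomial, built from Buchsbaum–Rim multiplicities, that detects integral dependence and controls its specialization. We also identify algebraically the Lelong numbers studied by Andersson, Lärkäng, Nkunzimana and Wulcan, answering their question.

## 1. Introduction

The paper [ALNW] represents Buchsbaum–Rim multiplicities and Segre numbers as Lelong numbers of one current $M^g$. In analytic geometry, these multiplicities were developed largely for a problem that goes back to Teissier (see the introductions of [GG] and [R]):

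> Find invariants of the individual members of a family of singularities whose constancy is equivalent to equisingularity.

A *family* will be an analytic subspace $\mathcal X\subset(\mathbb C^m\times\mathbb C,0)$ that contains $T=\{0\}\times\mathbb C$ and is flat over the $t$-line, with reduced equidimensional fibres $X_t$ of positive dimension. It is *Whitney equisingular* if it has a Whitney stratification with $T$ as a stratum. By the Thom–Mather theorem it is then topologically trivial.

### Previous results

The problem has a positive solution for:

- isolated hypersurface singularities [T, BS];
- curves [BG, BGG];
- isolated complete intersections, using Buchsbaum–Rim multiplicities [G2, GK];
- surfaces in $\mathbb C^3$, using Segre numbers [GG, 6.6];
- families of normal surfaces with critical locus $T$ [He].

For arbitrary hypersurfaces, Whitney equisingularity implies that the Lê numbers and relative polar multiplicities are constant, and a partial converse holds [GG, §6]. For wide classes of isolated singularities, there are criteria that also depend on a component of the deformation space [GR, R].

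The negative results known to me exclude particular invariants. Constant Lê numbers do not imply topological triviality [FB]. Invariants determined by the geometry of a smoothing cannot work for all isolated singularities [GR, §6].

### The main result

We exclude all invariants at once.

**Theorem 1.** There are two families $\mathcal X,\mathcal X'$ of normal hypersurfaces in $\mathbb C^{53}$, defined by explicit polynomials $F_t,F'_t$, with the following properties.

1. $F_0=F'_0$. For every $t$, the germs of $F_t$ and $F'_t$ at $0$ differ by an analytic change of coordinates.
2. Both families are locally analytically trivial off $T$. The analytic types occurring on $X_t\setminus 0$ and on $X'_t\setminus 0$ form the same finite list, independent of $t$. None of them occurs at an isolated point.
3. $\mathcal X$ is Whitney equisingular.
4. $(\mathcal X',0)$ is not homeomorphic to $(X'_0\times\mathbb C,0)$.

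**Corollary.** Let (E) be any condition on families that is implied by Whitney equisingularity and implies topological triviality. There is no analytic invariant of hypersurface germs, with values in any set, whose constancy is equivalent to (E).

By property 2, it does not help to add contributions from the other points of the fibre. Note also that all the germs $(X'_t,0)$ have the same embedded topological type, although $\mathcal X'$ is not topologically trivial.

**Theorem 2.** For every $d\ge3$ there are two families of $d$-dimensional normal Cohen–Macaulay *isolated* singularities with $(X_t,0)\cong(X'_t,0)$ for all $t$, such that $\mathcal X$ is Whitney equisingular and $\mathcal X'$ is not. For $d\geq 12$ there are also such pairs with one-dimensional singular loci in the fibres, satisfying property 2 above.

In the isolated examples, a second singular point splits off in $\mathcal X'$. I do not settle the problem for isolated singularities of dimension at least 3 when the family is *assumed* to be smooth off $T$.

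### What multiplicities do detect

Let $(R,\mathfrak m)$ be a Noetherian local ring of dimension $n\ge1$, and let $K\subset R^r$ be any submodule. Put $K_a=K+\mathfrak m^aR^r$, and let $e(K_a)$ be the Buchsbaum–Rim multiplicity of $R^r/K_a$.

**Theorem 3.**

1. For $a\gg0$, $e(K_a)$ equals a polynomial $P_K(a)$ of degree at most $n$ with non-negative integer coefficients. For an ideal of positive height on a reduced equidimensional analytic germ, the coefficients are its Segre numbers.
2. Suppose $R$ is formally equidimensional and $K\subset K'\subset R^r$. Then $K'$ is integral over $K$ if and only if $P_K=P_{K'}$.
3. Let $\mathcal X$ be a family and $\mathcal K\subset\mathcal O_{\mathcal X}^r$ a coherent submodule, with images $K_t\subset\mathcal O^r_{X_t,0}$. Suppose $P_{K_t}$ is independent of $t$. If a section of $\mathcal O^r_{\mathcal X}$ is integral over $K_t$ for all small $t\neq0$, then it is integral over $\mathcal K$ at $0$.
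4. In particular, suppose $P_{K_t}$ is constant when $K_t$ is the maximal ideal times the Jacobian module of $X_t$. Then $(\mathcal X_{\rm reg},T)$ satisfies the Whitney conditions.

For ideals, parts 2 and 3 are known in terms of Segre numbers [GG, PTUV]. Other criteria for modules appear in [C], or follow by applying [PTUV] in the symmetric algebra. The new point is part 1, which reduces everything to finite colength. It is analogous to Massey's Lê–Iomdine formulas [M].

Now let $R=\mathcal O_{X,x}$ with $X$ a manifold, and let $K=\operatorname{Im}g^*\ne0$, where $g$ is a morphism of Hermitian vector bundles. In [ALNW] it is asked how the Lelong numbers of $M^g$ compare with the multiplicities of Callejas-Bedregal and Jorge Pérez. We use their sequence $c^\sharp_j(K)$ from [CP, §4], recalled in Section 5.

**Theorem 4.** One has $\operatorname{mult}_xM^g_k=c^\sharp_{n-k}(K)$ for $0\le k\le n$. If $g$ is generically injective, then a module $K'\supset K$ is integral over $K$ if and only if these numbers agree for $K$ and $K'$. Without generic injectivity this criterion fails.

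## 2. The construction

We hide an arbitrary family of analytic spaces, not necessarily flat, in the singular locus of a flat family. The tool is a cone whose nonzero strata all have small conormal spaces. Compare the deficient conormal singularities of [R].

Let $V=\mathbb C^k$ with $k\ge2$. Put $W=S^2V^*\oplus\mathbb C^l$ with $l\ge0$, and $b=\dim W>k$. Let $B=(V\otimes W)^*$ be the space of bilinear forms $A$ on $V\times W$. Define
$$\iota:V^*\to V\otimes W=\operatorname{Hom}(V^*,W),\qquad \iota(\lambda)(\mu)=\lambda\mu .$$
Multiplication by a nonzero linear form is injective, so
$$\operatorname{rank}\iota(\lambda)=k\quad\text{for all }\lambda\neq0. \tag{2.1}$$
The transpose $\pi=\iota^*:B\to V$ is surjective and $GL(V)$-equivariant.

We use two cones $C$ in a vector space $H$.

- **Hypersurface case.** $H=B\times V\times W$ and $C=\{\Phi=0\}$, where $\Phi(A,u,v)=A(u,v)$. We set $\pi(A,u,v)=\pi(A)$.
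- **Determinantal case.** $H=B$ and $C=\{\operatorname{rank}A\le1\}$.

In the determinantal case the strata of $C$ are $\{0\}$ and $S_1=C\setminus0$. In the hypersurface case,
$$d\Phi=(u\otimes v,\ A(\cdot,v),\ A(u,\cdot)),$$
and we stratify $C$ by $C_{\rm reg}$ together with
$$S_u=\{u\ne0,\ v=0,\ A(u,\cdot)=0\},\qquad S_v=\{u=0,\ v\ne0,\ A(\cdot,v)=0\},$$
$$S_\rho=\{u=v=0,\ \operatorname{rank}A=\rho\}\qquad(0\le\rho\le k).$$

Along each stratum, the stratified pair $(H,C)$ is locally analytically the product of the stratum and a normal slice. Indeed, near $S_u$ the components of $v$ and of $A(u,\cdot)$ are part of a coordinate system, and $\Phi$ is a nondegenerate quadric in these $2b$ coordinates. Likewise, near $S_v$ it is a nondegenerate quadric in $2k$ coordinates. Each $S_\rho$ is an orbit of $GL(V)\times GL(W)$, which preserves $\Phi$ and all strata. On a normal slice to $S_\rho$,
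$$\Phi=u_1v_1+\dots+u_\rho v_\rho+A'(u',v'), \tag{2.2}$$
where $A'$ is a matrix of variables of size $(k-\rho)\times(b-\rho)$.

**Lemma 5.** There is a constant $c$ with the following property. For every stratum $S\ne\{0\}$, every $p\in S$ and every $w\in V$, there is $\xi\in T_pS$ with $\pi(\xi)=w$ and $|\xi|\le c|w|$.

*Proof.* Let $\Gamma\subset H^*$ be the closed cone of covectors whose component in $B^*=V\otimes W$ has rank less than $k$. Every conormal vector of $S$ lies in $\Gamma$:

- For $C_{\rm reg}$, this component is a multiple of $u\otimes v$.
- For $S_u$, it annihilates all $\dot A$ with $\dot A(u,\cdot)=0$, so it lies in $u\otimes W$. The case $S_v$ is symmetric.
- For $S_\rho$, it lies in the tensor product of the left and right kernels of $A$, so its rank is at most $k-\rho$.

By (2.1), $\Gamma\cap\pi^*V^*=0$. Hence $\operatorname{dist}(\pi^*\lambda,\Gamma)\ge|\lambda|/c$ for some $c$ and all $\lambda$. The norm of $\pi^*\lambda|_{T_pS}$ is the distance from $\pi^*\lambda$ to the conormal space, so it is at least $|\lambda|/c$. Thus the transpose of $\pi|_{T_pS}$ is bounded below by $1/c$, which gives the assertion. ∎

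Let $\Omega\subset\mathbb C^n$ be open and $\varphi:\Omega\to V$ **any** holomorphic map. Put
$$M_\varphi=\{(p,y)\in H\times\Omega:\pi(p)=\varphi(y)\},\qquad X_\varphi=M_\varphi\cap(C\times\Omega).$$
Since $\pi$ is surjective, $M_\varphi\cong\ker\pi\times\Omega$ is smooth. The locus $p=0$ in $X_\varphi$ is a copy of $\Sigma_\varphi=\varphi^{-1}(0)$. For a stratum $S\ne\{0\}$, put $S_\varphi=M_\varphi\cap(S\times\Omega)$.

**Lemma 6.** At a point of $\Sigma_\varphi$, the germ of $(M_\varphi,X_\varphi)$ depends, up to isomorphism over $\Omega$, only on the ideal generated by the components of $\varphi$. In the hypersurface case the isomorphism preserves $\Phi$.

*Proof.* Two generating $k$-tuples of an ideal in a local ring differ by an invertible matrix, since each can be reduced to a minimal generating set followed by zeros. If $\varphi'=\gamma\varphi$ with $\gamma$ a holomorphic map to $GL(V)$, take $(p,y)\mapsto(\gamma(y)p,y)$. ∎

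**Lemma 7.**

(a) Near a point of $S_\varphi$, the stratified pair $(M_\varphi,X_\varphi)$ is isomorphic over $\Omega$ to the product of the normal slice to $S$ with $\mathbb C^{\dim S-k}\times\Omega$.

(b) Any Whitney stratification of $\Sigma_\varphi$, together with the connected components of the $S_\varphi$, is a Whitney stratification of $X_\varphi$.

*Proof.* (a) Use product coordinates along $S$. By Lemma 5, $\pi|_S$ is a submersion. So the equation $\pi(p)=\varphi(y)$ can be solved for $k$ of the coordinates on $S$.

(b) The Whitney conditions along $S_\varphi$ follow from (a). It remains to check them for a pair $(S_\varphi,Z)$, where $Z$ is a stratum of $\Sigma_\varphi$.

Work near a fixed point of $Z$. Let $y'\in Z$, let $\tau\in T_{y'}Z$ be a unit vector, and let $(p,y)\in S_\varphi$. Since $\varphi|_Z=0$, we have $d\varphi_{y'}(\tau)=0$. Hence $|d\varphi_y(\tau)|\le c'|y-y'|$ for a constant $c'$. By Lemma 5 there is $\xi\in T_pS$ with
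$$\pi(\xi)=d\varphi_y(\tau),\qquad|\xi|\le cc'|y-y'|.$$
The vector $(\xi,\tau)$ is tangent to $S_\varphi$ at $(p,y)$. Therefore
$$\operatorname{dist}\big((0,\tau),T_{(p,y)}S_\varphi\big)\le cc'\,|(p,y)-(0,y')|.$$
This is Verdier's condition (w), which implies the Whitney conditions [V]. The frontier condition is automatic for a locally finite Whitney regular partition into connected strata. ∎

Although $\Sigma_\varphi$ places no constraint on the other strata, the topology of $X_\varphi$ detects it.

**Lemma 8.** In the hypersurface case, let $j=2\dim M_\varphi-2k-2b$. A point $q\in X_\varphi$ lies in $\Sigma_\varphi$ if and only if $H_j(X_\varphi,X_\varphi\setminus q;\mathbb Q)\ne0$.

*Proof.* By Alexander duality this group is
$$L(q)=\varinjlim_U H^{2k+2b-1}(U\setminus X_\varphi;\mathbb Q),$$
where $U$ runs over the neighbourhoods of $q$ in $M_\varphi$.

*Suppose $q\notin\Sigma_\varphi$.* By Lemma 7(a), the Milnor fibre at $q$ has the homotopy type of the Milnor fibre of a normal slice. For $C_{\rm reg}$ this is a point. For $S_u$ it is the sphere $\mathbb S^{2b-1}$. For $S_v$ and $S_k$ it is $\mathbb S^{2k-1}$.

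For $S_\rho$ with $1\le\rho<k$, use (2.2). The set $\{A'(u',v')=1\}$ is an affine bundle over $\{u'\ne0,\ v'\neq0\}$. By the Thom–Sebastiani theorem for weighted homogeneous polynomials [O], the Milnor fibre has the homotopy type of the join
$$\mathbb S^{2\rho-1}*\big(\mathbb S^{2(k-\rho)-1}\times\mathbb S^{2(b-\rho)-1}\big),$$
which has dimension $2k+2b-2\rho-2$.

In every case the homotopy dimension is at most $2k+2b-4$. The local complement fibres over a circle with this fibre, so $L(q)=0$.

*Suppose $q=(0,y_0)\in\Sigma_\varphi$.* Let $B_0\subset B$ be the kernel of $\pi$, and let $\sigma:V\to B$ be a linear section of $\pi$. Writing $A=A_0+\sigma\varphi(y)$ with $A_0\in B_0$ gives coordinates $(A_0,u,v,y)$ on $M_\varphi$.

For unit vectors $u,v$, we have $u\otimes v\notin\iota(V^*)=B_0^\perp$ by (2.1). By compactness, the linear form $A_0\mapsto A_0(u,v)$ on $B_0$ has norm at least some $c_1>0$. Consider the neighbourhoods
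$$U=\{|A_0|,|u|,|v|<\varepsilon,\ |y-y_0|<\delta\},$$
where $\delta<\varepsilon$ is so small that $\sigma\varphi(y)$ has operator norm less than $c_1\varepsilon/2$. These form a neighbourhood basis.

The set $U\setminus X_\varphi$ is a fibre bundle over
$$\{0<|u|<\varepsilon\}\times\{0<|v|<\varepsilon\}\times\{|y-y_0|<\delta\}.$$
Its fibre is the $\varepsilon$-ball in $B_0$ minus an affine complex hyperplane at distance less than $\varepsilon/2$ from the centre. Hence
$$\Big(\frac u{|u|},\frac v{|v|},\frac\Phi{|\Phi|}\Big):U\setminus X_\varphi\to\mathbb S^{2k-1}\times\mathbb S^{2b-1}\times\mathbb S^1$$
is a homotopy equivalence. It is compatible with shrinking $U$, so $L(q)=\mathbb Q$. ∎

## 3. Proofs of Theorems 1 and 2

### Two deformations of a tacnode into a node

Define maps $\mathbb C^3_{x,y,z}\times\mathbb C_t\to\mathbb C^4$ by
$$\begin{aligned}\varphi&=(y^2-x^4,\ \ xz-ty,\ \ yz-tx^3,\ \ z^2-t^2x^2),\\ \varphi'&=(y^2-x^4-tx^2+tz,\ \ xz,\ \ yz,\ \ z^2+tz).\end{aligned}$$
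Both vanish on $T$, and $\varphi_0=\varphi'_0$. Let $\Sigma$ and $\Sigma'$ be their zero sets.

**(i)** On $\Sigma$, the equation $x=0$ forces $y=z=0$. For $x\ne0$ the solutions are $y=\pm x^2$, $z=\pm tx$, with equal signs. So $\Sigma$ is the union of two smooth surfaces $\Sigma_\pm$ that meet exactly along $T$. The sets $\Sigma_\pm\setminus T$ and $T$ form a Whitney stratification.

**(ii)** If $z\ne0$ on $\Sigma'$, then $x=y=0$ and $z=-t$. The first component of $\varphi'$ is then $-t^2\ne0$, a contradiction. Thus
$$\Sigma'=\{z=0,\ y^2=x^2(x^2+t)\}.$$
The germ $(\Sigma',0)$ is irreducible, being the image of the finite map germ $(x,w)\mapsto(x,xw,0,w^2-x^2)$. In contrast, $(\Sigma'_0\times\mathbb C,0)$ has two components. The number of components is the rank of the top local homology group. So these two germs are not homeomorphic.

**(iii)** For $t\ne0$, the ideals of $\varphi_t$ and $\varphi'_t$ at the origin of $\mathbb C^3$ are
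$$(y-xz/t,\ z^2-t^2x^2)\qquad\text{and}\qquad(z,\ y^2-x^2(t+x^2)).$$
Each defines a reduced node, so they differ by a change of coordinates.

**(iv)** At points of $\Sigma\setminus T$ and $\Sigma'\setminus T$ we have $x\ne0$. There the ideals of $\varphi$ and $\varphi'$ are
$$(y\mp x^2,\ z\mp tx)\qquad\text{and}\qquad(z,\ (y/x)^2-x^2-t).$$
In both cases the two generators and $t$ are part of a coordinate system.

### Proof of Theorem 1

Take the hypersurface case with $k=4$ and $b=10$. Put $\mathcal X=X_\varphi$ and $\mathcal X'=X_{\varphi'}$. Explicitly, with $\{j,l\}$ running over the ten unordered pairs of indices (repetitions allowed),
$$F_t=\sum_{i=1}^4\sum_{\{j,l\}}A_{i,jl}\,u_i\,v_{jl},\qquad\text{where }\ A_{j,jj}:=\varphi_j(x,y,z,t)-\sum_{i\ne j}A_{i,ij}.$$
Here $\varphi_j$ is the $j$-th component of $\varphi$. The polynomial $F'_t$ is defined in the same way from $\varphi'$. There are $36+4+10+3=53$ variables besides $t$.

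By Lemma 7(a), and since $\Sigma_t$ and $\Sigma'_t$ are curves, the fibres are hypersurfaces that are smooth in codimension one. So they are normal, and the families are flat.

Property 1 follows from $\varphi_0=\varphi'_0$, (iii) and Lemma 6.

For property 2, first use (iv) and Lemma 6. They show that both families are trivial along $\Sigma\setminus T$ and $\Sigma'\setminus T$, with one common analytic type. At all other points off $T$, apply Lemma 7(a). Each resulting type has a smooth factor of positive dimension.

All these types occur in every fibre near $0$. Indeed, $\mathbb P(S_1)=\mathbb P^3\times\mathbb P^9$ meets the codimension-four subspace $\mathbb P(\ker\pi)$. Since $S_1$ lies in the closure of every nonzero stratum, Lemma 7(a) shows that each of these conical strata meets $\ker\pi$.

Property 3 follows from (i) and Lemma 7(b).

For property 4, note that $X'_0\times\mathbb C=X_\psi$, where $\psi(x,y,z,t)=\varphi'_0(x,y,z)$. By Lemma 8, a homeomorphism $(\mathcal X',0)\cong(X_\psi,0)$ would restrict to a homeomorphism $(\Sigma',0)\cong(\Sigma'_0\times\mathbb C,0)$. This contradicts (ii). ∎

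### Proof of Theorem 2

Use the determinantal case. For the isolated examples take $k=2$, $b=d$, and the maps of $(s,t)$
$$\varphi=(s^2,\,ts),\qquad\varphi'=(s^2+ts,\,0).$$
Then $\Sigma=T$ and $\Sigma'=T\cup\{s=-t\}$. We have $\varphi_0=\varphi'_0$, and for $t\ne0$ both ideals equal $(s)$ at $s=0$. For $d=3$, the fibres of $X_\varphi$ are the threefolds in $\mathbb C^5$ given by
$$\operatorname{rank}\begin{pmatrix}s^2-y_1&ts-y_2&y_3\\ y_0&y_1&y_2\end{pmatrix}\le1 .$$
For the non-isolated examples take $k=4$, $b=d-2$, and the tacnode maps above.

The cone $C$ is Cohen–Macaulay of dimension $k+b-1$. By Lemma 7(a), each fibre $X_t$ is smooth of the expected dimension $d$ off $\Sigma_t$, and $\dim\Sigma_t\le d-2$. So the $k$ equations and $t$ form a regular sequence on $C\times\Omega$. Hence the family is flat, with normal Cohen–Macaulay fibres. The $2\times2$ minors vanish to second order along $\Sigma$, so $\operatorname{Sing}\mathcal X=\Sigma$. The same statements hold for $\mathcal X'$.

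Lemmas 6 and 7 give the isomorphisms of fibres and the Whitney equisingularity of $\mathcal X$. In the non-isolated case they also give property 2.

Multiplicity is constant along connected Whitney strata [Hi], so the singular locus is a union of strata. If $\mathcal X'$ were Whitney equisingular, the Thom–Mather theorem would therefore give $(\Sigma',0)\cong(\Sigma'_0\times\mathbb C,0)$. This is false in both cases. ∎

## 4. Proof of Theorem 3

### Part 1

The Buchsbaum–Rim multiplicity is unchanged by completion and is additive over top-dimensional components [K, Prop. 7]. So we may assume that $R$ is a complete or analytic local domain. If $K=0$, then $e(K_a)=\binom{n+r-1}{n}e(R)a^n$. Assume from now on that $K\ne0$.

View $K$ as a set of linear forms in $R[\alpha]=R[\alpha_1,\dots,\alpha_r]$. Let $\mathcal J$ be the ideal sheaf it generates on $\mathbb P^{r-1}_R$. Choose a projective birational map $Y\to\mathbb P^{r-1}_R$, with $Y$ normal, such that
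$$\mathcal J\mathcal O_Y=\mathcal O(-D),\qquad\mathfrak m\mathcal O_Y=\mathcal O(-E).$$
Write $[D]=D^0+D^+$, where $D^0$ consists of the components in the closed fibre.

Let $h$ be the hyperplane class, and put $f=h-D$ and $\eta=-E$. These three classes are globally generated. We write $\int$ for the degree of the zero-dimensional part of a class on the closed fibre, and set $\theta=1-h$.

We use the intersection formula of [KT]; see also [K] and [ALNW, §3.4]. It states that if $L\subset R^r$ has finite colength and its ideal sheaf becomes $\mathcal O(-Z)$ on a modification, then
$$e(L)=\int\frac{[Z]}{\theta(\theta+Z)}. \tag{4.1}$$

Take $a$ so large that $a[E]\ge D^0$. On the normalized blow-up $Y'\to Y$ of $\mathcal O(-D)+\mathcal O(-aE)$, the ideal sheaf of $K_a$ becomes $\mathcal O(-Z)$. The push-forward of $[Z]$ to $Y$ is $\min([D],a[E])=D^0$.

The effective Cartier divisors $D-Z$ and $aE-Z$ on $Y'$ are disjoint, so their product vanishes. This gives an identity of operators and an identity of classes on the closed fibre:
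$$(\theta+D)(\theta+aE)=(\theta+Z)(\theta+D+aE-Z),$$
$$(D+aE-Z)\cdot[Z]=aE\cdot[D].$$
Substitute these in (4.1) and push forward to $Y$:
$$e(K_a)=\int\frac{\theta D^0+aE\cdot[D]}{\theta(\theta+D)(\theta+aE)}=\int\frac{D^0}{\theta(\theta+D)}+\int\frac{aE\cdot D^+}{\theta(\theta+D)(\theta+aE)}.$$
Expanding in $a$ gives
$$P_K(a)=\int\frac{D^0}{(1-h)(1-f)}+\sum_{q\ge1}a^q\int\frac{\eta^{q-1}E\cdot D^+}{(1-h)^{q+1}(1-f)}. \tag{4.2}$$

The cycles $D^0$ and $E\cdot D^+$ are effective, so the coefficients are non-negative integers. On the closed fibre, $\eta$ is pulled back from the projectivized tangent cone, which has dimension $n-1$. So the terms with $q>n$ vanish. For $r=1$ we have $h=0$, and the coefficients are the intersection formulas for Segre numbers in [GG, (3.2)].

### Part 2

We first note that
$$\bigcap_a\overline{K_a}=\overline K. \tag{4.3}$$
This is the corresponding statement for ideals [HS, §6.8], applied to $KR[\alpha]$ in the localization of $R[\alpha]$ at its homogeneous maximal ideal.

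Rees's theorem for modules [KT; HS, §16.5] states that, over a formally equidimensional local ring, nested modules of finite colength have equal multiplicities exactly when one is integral over the other. Hence $P_K=P_{K'}$ if and only if $K'\subset\overline{K_a}$ for all large $a$. Now apply (4.3).

### Part 3

Let $\mathfrak m_T$ be the ideal of $T$, and put $\mathcal K_a=\mathcal K+\mathfrak m_T^a\mathcal O_{\mathcal X}^r$. Its quotient has support finite over the base. Two results of Gaffney and Kleiman [GK, 1.1 and 1.8] therefore apply:

- The function $e_a(t)=e((K_t)_a)$ is Zariski upper semicontinuous.
- If $e_a$ is constant near $0$, then a section that is integral over $(K_t)_a$ for all small $t\neq0$ is integral over $\mathcal K_a$.

On a fixed disc, each $e_a$ takes its generic value outside a countable set. Choose $t_1$ outside all these sets. For $a\gg0$,
$$e_a(0)=P_{K_0}(a)=P_{K_{t_1}}(a)=e_a(t_1).$$
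So $e_a$ is constant near $0$. The section is therefore integral over $\mathcal K_a$ at $0$ for all large $a$. Conclude by (4.3) in $\mathcal O_{\mathcal X,0}$.

### Part 4

Let the tuple $F$ generate the ideal of $\mathcal X$, and let $\mathcal K=\mathfrak m_T\langle\partial F/\partial z_1,\dots,\partial F/\partial z_m\rangle$. By [G1, 2.5], condition (w) holds for $(\mathcal X_{\rm reg},T)$ at a point of $T$ exactly when $\partial F/\partial t\in\overline{\mathcal K}$ there. Condition (w) holds outside a proper analytic subset of $T$, hence for small $t\ne0$. By part 3 it holds at $0$. ∎

## 5. Proof of Theorem 4

Keep the notation of Section 4, with $R=\mathcal O_{X,x}$ and $N=n+r-1$. By [ALNW, Prop. 4.4] and the projection formula,
$$Q_K(a):=\sum_k\operatorname{mult}_xM_k^g\;a^{n-k}=\int\frac{D^0}{(1-h)(1-f)}+\int\frac{aE\cdot D^+}{(1-h)(1-f)(1-a\eta)}. \tag{5.1}$$
This differs from (4.2) only in the exponent of $1-h$.

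### The comparison

Let $I=KR[\alpha]$. The ring $G=\operatorname{gr}_IR[\alpha]$ is standard bigraded, with $G_{u,v}=[I^v/I^{v+1}]_{u+v}$. Put
$$\ell(u,v,s)=\operatorname{length}\big(G_{u,v}/\mathfrak m^{s+1}G_{u,v}\big).$$
The numbers $c^\sharp_j$ of [CP] are defined, for $s,q\gg0$, by
$$\sum_{u+v=q,\ u\ge1}\ell(u,v,s)=\sum_jc_j^\sharp\,\frac{s^jq^{N-j}}{j!\,(N-j)!}+\text{terms of lower degree}.$$

Terms with $u$ or $v$ bounded contribute only $O((s+q)^{N-1})$, because the relevant modules have dimension at most $N$:

- For fixed $v$, the module $G_{*,v}$ is finite over $R[\alpha]/I$, and $I\ne0$.
- For fixed $u\ge1$, the module $G_{u,*}$ is finite over the Rees algebra of $K$, a domain of dimension $n+\operatorname{rank}K$. If $\operatorname{rank}K=r$, this module is killed by a nonzero element of $R$.

The scheme $\operatorname{BiProj}G$ is the exceptional divisor of the blow-up of $\mathcal J$, and its tautological classes are $h$ and $f$. For $u,v,s\gg0$, $\ell(u,v,s)$ is the Hilbert polynomial of the projective completion of the normal cone to the closed fibre in this divisor.

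The Segre class of that cone is the push-forward of $D^0+E\cdot D^+/(1-\eta)$ [Fu, §4.2]. So the leading form of $\ell$ is
$$\sum_{i+i'+j=N-1}d_{i,i',j}\,\frac{u^iv^{i'}s^j}{i!\,i'!\,j!},$$
where
$$d_{i,i',0}=\int h^if^{i'}D^0,\qquad d_{i,i',j}=\int h^if^{i'}\eta^{j-1}E\cdot D^+\quad(j\ge1).$$

The sum of $u^iv^{i'}/(i!\,i'!)$ over $u+v=q$ has leading term $q^{i+i'+1}/(i+i'+1)!$. Hence
$$c_j^\sharp=\sum_{i+i'=N-1-j}d_{i,i',j}.$$
This is the coefficient of $a^j$ in (5.1), as claimed.

### Integral dependence

Suppose $g$ is generically injective and $K\subset K'$. Choose one regular $Y$ that serves for both modules, and mark the objects attached to $K'$ by a prime. The divisor $\Delta=D-D'$ is effective. It vanishes exactly when $K'$ is integral over $K$, and in that case $Q_K=Q_{K'}$.

Assume $\Delta\ne0$. Rewrite (5.1) as
$$Q_K(a)=\int\frac{D^0+aED}{\theta(\theta+D)(1+aE)}.$$
Subtracting over a common denominator gives
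$$\begin{aligned}Q_K-Q_{K'}={}&\int\frac{\Delta^0}{(1-f)(1-f')}+\int\frac{aE\,\Delta^+}{(1-f)(1-f')(1-a\eta)}\\ &+\int\frac{\Delta^0D'^+-D'^0\Delta^+}{(1-h)(1-f)(1-f')(1-a\eta)}.\end{aligned}\tag{5.2}$$
Let $w$ be the dimension of the image of $\Delta$ in $X$. We show that the coefficient of $a^w$ is positive.

The last integral contributes a non-negative amount. Indeed, $\Delta^0D'^+$ is an effective proper intersection. The cycle $D'^0\Delta^+$ maps into projectivized tangent cones of dimension at most $w-1$, so $\eta^w$ kills it.

In the first line of (5.2), every component of $\Delta$ contributes non-negatively. It suffices to find one positive contribution.

Choose generators of $K'$ that extend generators of $K$. They define a map
$$Y\to\mathbb P_R^{s-1}\times_R\mathbb P^{s'-1}_R,$$
whose hyperplane classes pull back to $f$ and $f'$. Let $Y_1$ be its image. Since $g$ is generically injective, $Y\to Y_1$ is birational.

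The scheme $Y_1$ lies in the blow-up of $\mathbb P_R^{s'-1}$ along the zero set of the first $s$ coordinates. The exceptional divisor of that blow-up restricts to a Cartier divisor $\Delta_1$ on $Y_1$, whose pullback is $\Delta$. Choose a component of $\Delta_1$ whose image $X_1\subset X$ has dimension $w$, and a component $\Gamma$ of $\Delta$ dominating it.

The map $\Gamma\to Y_1$ is generically finite onto its image. So $f+f'$ is big on the generic fibre $\Gamma_{\rm gen}$ of $\Gamma\to X_1$. By the projection formula, the contribution of $\Gamma$ is a positive multiple of
$$\operatorname{mult}_x(X_1)\int_{\Gamma_{\rm gen}}\frac1{(1-f)(1-f')}>0 .$$
Thus $Q_K\ne Q_{K'}$.

### Failure without generic injectivity

Let $R=\mathbb C\{x,y\}$ and $K=J\oplus0\subset R^2$, for a nonzero ideal $J$. Then $D$ is the divisor of $J$ plus the hyperplane $\{\alpha_1=0\}$. Formula (5.1) gives
$$Q_K(a)=a^2+\operatorname{ord}(J)\,a+e_2(J),$$
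where $e_2(J)$ is the top Segre number.

Take $J=(x^2,xy^2)\subset J'=\mathfrak m^2$. Both ideals have order 2, and $e_2(J')=4$. A generic polar curve of $J$ is $x=cy^2$, along which $J$ has order 4, so $e_2(J)=4$. Hence
$$Q_K=Q_{K'}=a^2+2a+4,\qquad\text{although }y^2\notin\overline J. \qquad ∎$$

This example also shows that the criterion stated in the preprint [CP] needs a stronger hypothesis than $\operatorname{ht}I>0$. A related failure, for polar-Segre multiplicities of ideals, appears in [CPU]. The polynomials of Theorem 3 do separate the two modules: $P_K=a^2+3a+4$ and $P_{K'}=a^2+2a+4$.

## References

- [ALNW] M. Andersson, R. Lärkäng, R. Nkunzimana, E. Wulcan, *Analytic representation of the Buchsbaum–Rim multiplicity*, arXiv:2611.41059.
- [BG] R.-O. Buchweitz, G.-M. Greuel, *The Milnor number and deformations of complex curve singularities*, Invent. Math. 58 (1980).
- [BGG] J. Briançon, A. Galligo, M. Granger, *Déformations équisingulières des germes de courbes gauches réduites*, Mém. Soc. Math. France 1 (1980).
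- [BS] J. Briançon, J.-P. Speder, *Les conditions de Whitney impliquent $\mu^{(*)}$ constant*, Ann. Inst. Fourier 26 (1976).
- [C] Y. Cid-Ruiz, *Polar multiplicities and integral dependence*, arXiv:2401.10198.
- [CP] R. Callejas-Bedregal, V. H. Jorge Pérez, *A numerical characterization of reduction for arbitrary modules*, arXiv:math/0611834.
- [CPU] Y. Cid-Ruiz, C. Polini, B. Ulrich, *Multidegrees, families, and integral dependence*, arXiv:2405.07000.
- [FB] J. Fernández de Bobadilla, *Answers to some equisingularity questions*, Invent. Math. 161 (2005).
- [Fu] W. Fulton, *Intersection Theory*, Springer.
- [G1] T. Gaffney, *Integral closure of modules and Whitney equisingularity*, Invent. Math. 107 (1992).
- [G2] T. Gaffney, *Multiplicities and equisingularity of ICIS germs*, Invent. Math. 123 (1996).
- [GG] T. Gaffney, R. Gassler, *Segre numbers and hypersurface singularities*, J. Algebraic Geom. 8 (1999).
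- [GK] T. Gaffney, S. Kleiman, *Specialization of integral dependence for modules*, Invent. Math. 137 (1999).
- [GR] T. Gaffney, A. Rangachev, *Pairs of modules and determinantal isolated singularities*, arXiv:1501.00201.
- [He] A. Hennings, *Über die Äquisingularität von normalen Flächensingularitäten*, arXiv:1612.09288.
- [Hi] H. Hironaka, *Normal cones in analytic Whitney stratifications*, Publ. Math. IHÉS 36 (1969).
- [HS] C. Huneke, I. Swanson, *Integral Closure of Ideals, Rings, and Modules*, Cambridge, 2006.
- [K] S. Kleiman, *Two formulas for the BR multiplicity*, arXiv:1507.08865.
- [KT] S. Kleiman, A. Thorup, *A geometric theory of the Buchsbaum–Rim multiplicity*, J. Algebra 167 (1994).
- [M] D. Massey, *Lê Cycles and Hypersurface Singularities*, Lecture Notes in Math. 1615.
- [O] M. Oka, *On the homotopy types of hypersurfaces defined by weighted homogeneous polynomials*, Topology 12 (1973).
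- [PTUV] C. Polini, N. V. Trung, B. Ulrich, J. Validashti, *Multiplicity sequence and integral dependence*, Math. Ann. 378 (2020).
- [R] A. Rangachev, *Local volumes, equisingularity and generalized smoothability*, arXiv:2105.08749.
- [T] B. Teissier, *Cycles évanescents, sections planes et conditions de Whitney*, Astérisque 7–8 (1973).
- [V] J.-L. Verdier, *Stratifications de Whitney et théorème de Bertini–Sard*, Invent. Math. 36 (1976).
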